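\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A midpoint proof of the local $L^\infty$ estimate for $h$-monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guti\'errez and Montanari bounded the displacement of a map that is monotone for a convex $p$-homogeneous cost by its local $L^p$ norm. We derive their theorem, in both energy regimes, from one application of the definition of convexity and the fact that two half steps cost less than one full step. The proof uses no derivatives and no optimization over a radius. It applies to every convex cost comparable to $|z|^p$ with $p>1$.
\end{abstract}

\maketitle

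\section{The theorem and its earlier proofs}

Let $n\ge1$ and $h:\R^n\to[0,\infty)$. A measurable map $T:\R^n\to\R^n$ is \emph{$h$-monotone} if
\begin{equation}\label{mono}
h(x-Tx)+h(y-Ty)\le h(x-Ty)+h(y-Tx)
\end{equation}
for a.e.\ $x,y$. Write $u(x)=Tx-x$ and $\omega_n=|B_1|$.

Call $y$ \emph{admissible} if \eqref{mono} holds for this $y$ and a.e.\ $x$. Almost every point is admissible, and our estimates hold at every admissible point. The supremum below is therefore an essential supremum in general, and a true supremum if \eqref{mono} holds for all pairs.

\begin{theorem}\label{main}
Let $h$ be convex and positively homogeneous of degree $p>1$, with $m=\min_{S^{n-1}}h>0$. Fix $\kappa>0$. Let $T$ be $h$-monotone, let $x_0\in\R^n$, $R>0$, $0<\beta<1$, and set
\[
E=\frac1{\omega_nR^n}\int_{B_R(x_0)}|u|^p\,dx .
\]
Then
\[
\sup_{B_{\beta R}(x_0)}|u|\le
\begin{cases}
L_1\,R^{n/(n+p)}E^{1/(n+p)}&\text{if }R^{-p}E\le\kappa\big(\frac{1-\beta}2\big)^{n+p},\\[4pt]
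L_2\,(R^{-1}E)^{1/(p-1)}&\text{if }R^{-p}E\ge\kappa\big(\frac{1-\beta}2\big)^{n+p},
\end{cases}
\]
where $L_1=L_1(n,p,h,\kappa)$ and $L_2=L_2(n,p,h,\kappa,\beta)$.
\end{theorem}

This contains the main theorem of Guti\'errez and Montanari \cite[Theorem 2.1]{GM}, including the independence of $L_1$ from $\beta$. They assume in addition that $h$ is even and $C^2$ and that $p\ge2$. Their $\kappa$ is a particular constant depending on $n,p,h$.

\subsection*{Earlier proofs}
Bouchitt\'e, Jimenez and Rajesh \cite{BJR} proved a global estimate for $h=|z|^p$. Goldman and Otto \cite[Lemma 3.1]{GO} proved the local small-energy estimate for $h=|z|^2$. For non-quadratic costs I know of the following local arguments.

\begin{enumerate}
\item The proof in \cite{GM} applies Green's representation formula to a difference of translates of $h$. It estimates the resulting potentials of $\Delta h$ and then minimizes over a radius. The same method treats $T$ minus an affine map in \cite{GM2}, when $D^2h>0$ on the sphere.

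\item Koch \cite[Lemma 3.1]{K} treats strongly $p$-convex costs at small energy. For such costs Goldman and Koch \cite[Theorem 2]{GK} obtain both regimes, with any $p>1$, any integrability exponent, and an affine map subtracted. At large energy they have the better exponent $1/p$. Their five-step proof uses strong convexity to absorb errors estimated through $\nabla h$. Strong convexity excludes some costs allowed in \cite{GM}, such as $\sum_i z_i^4$ for $n\ge2$.

\item The simplest argument I know is that of Goldman, Koch and Trevisan \cite[Lemma 3.1(2)]{GKT}, which they adapt from a lemma of D'Achille, Mattesini and Trevisan. It concerns $h=|z|^p$, $p\ge2$, at small energy, and allows rough marginals. A mean value estimate for $\ell^p-(\ell-r/2)^p$ shows that a displacement of length $\ell\ge Cr$ forces displacements larger than $r$ on a nearby ball of radius $r/2$. Then $r$ is chosen in terms of the energy to reach a contradiction. This lower bound does not grow with $\ell$, so as it stands it does not give the second case of Theorem \ref{main}.
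\end{enumerate}

\subsection*{What is new}
The idea of testing \eqref{mono} at points $x$ near the segment $[y,Ty]$ goes back to \cite{BJR}, and we use it too. Near the \emph{midpoint} the test needs no computation: if $x$ hardly moved, exchanging targets would replace one full step by two cheaper half steps. The obstacle to a local estimate is that the midpoint may lie far outside the given ball. The local proofs described above work close to $y$ and estimate small increments of $h$ there.

Our observation is that these estimates are unnecessary. Convexity turns the test close to $y$ into the test at the midpoint, with no error term. The lower bound obtained for $|u(x)|$ is then proportional to $|u(y)|$, however small the test ball is. This gives the single inequality
\begin{equation}\label{key}
\omega_n\,\e^{n+q}\,|u(y)|^q\,\min\{|u(y)|,d\}^n\le\int_{B_d(y)}|u|^q\,dx
\qquad(d>0,\ q>0)
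\end{equation}
at every admissible $y$, with $\e=\e(h)>0$. Both cases of Theorem \ref{main} follow by solving for $|u(y)|$.

Compared with the argument of \cite{GKT}, the mean value estimate and the energy-dependent choice of radius disappear, while general costs and large energies need no extra step. Section \ref{sec:proof} is the complete proof and relies on no cited result. Section \ref{sec:more} contains extensions that are not needed for Theorem \ref{main}.

\section{The proof}\label{sec:proof}

A half step costs less than half as much as a full step, with some room to spare: there is $\e\in(0,\frac14]$, depending only on $h$, such that
\begin{equation}\label{half}
h(v)<\tfrac12h(a)\qquad\text{whenever }a\ne0\text{ and }|v-\tfrac a2|\le2\e|a|. \tag{H}
\end{equation}
Indeed, by homogeneity we may take $|a|=1$. Then $\frac12h(a)-h(\frac a2)\ge(\frac12-2^{-p})m>0$, and $h$ is uniformly continuous on the closed unit ball.

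\begin{lemma}\label{lem}
Let $h\ge0$ be convex and satisfy \eqref{half}. Let $x,y$ satisfy \eqref{mono}, and let $0<s\le1$. Then
\[
\big|x-y-\tfrac s2u(y)\big|<\e s|u(y)|\quad\Longrightarrow\quad|u(x)|>\e|u(y)|.
\]
\end{lemma}

\begin{proof}
Put $a=y-Ty$, $b=x-Tx$ and $w=(y-x)/s$. The hypothesis says that $|w-\frac a2|<\e|a|$. By \eqref{mono} and convexity,
\begin{align*}
h(a)+h(b)&\le h(a-sw)+h(b+sw)\\
&\le(1-s)\big[h(a)+h(b)\big]+s\big[h(a-w)+h(b+w)\big].
\end{align*}
After cancelling and dividing by $s$, this is
\begin{equation}\label{stretch}
h(a)+h(b)\le h(a-w)+h(b+w).
\end{equation}
If $|b|\le\e|a|$, then $a-w$ and $b+w$ both lie within $2\e|a|$ of $\frac a2$. By \eqref{half}, the right side of \eqref{stretch} is then less than $h(a)$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{key}]
We may assume $u(y)\neq0$. Let $r=\min\{|u(y)|,d\}$ and $s=r/|u(y)|$. By the lemma, $|u|>\e|u(y)|$ a.e.\ on a ball of radius $\e r$ whose centre is at distance $r/2$ from $y$. This ball lies in $B_d(y)$, and integrating over it gives \eqref{key}.
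\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y\in B_{\beta R}(x_0)$ be admissible, and put
\[
d=\frac{1-\beta}2R,\qquad U=\frac{|u(y)|}d,\qquad t=\frac{R^nE}{\kappa\,d^{n+p}},\qquad K=\max\{1,\kappa\,\e^{-n-p}\}.
\]
The two cases of the theorem are $t\le1$ and $t\ge1$. Since $B_d(y)\subset B_R(x_0)$, inequality \eqref{key} with $q=p$ gives $\min\{U^{n+p},U^p\}\le Kt$. Hence
\[
|u(y)|\le K^{1/p}\,d\,\max\{t^{1/(n+p)},t^{1/p}\}.
\]
It remains to note that
\begin{align*}
d\,t^{1/(n+p)}&=\big(\kappa^{-1}R^nE\big)^{1/(n+p)},\\
d\,t^{1/p}\le d\,t^{1/(p-1)}&=\Big(\kappa^{-1}\big(\tfrac2{1-\beta}\big)^{n+1}R^{-1}E\Big)^{1/(p-1)}\qquad\text{if }t\ge1.\qedhere
\end{align*}
\end{proof}

\section{Remarks and extensions}\label{sec:more}

\subsection*{Interpretation}
For homogeneous $h$, inequality \eqref{stretch} multiplied by $s^p$ is \eqref{mono} for the map $T_s=I+su$. This is the two-point form of the classical fact that displacement interpolants of optimal maps are optimal; see \cite[Chapter 5]{V}. Lemma \ref{lem} is thus the midpoint test for $T_s$, and $s$ is chosen so that the segment $[y,T_sy]$ has length at most $d$.

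\subsection*{An explicit constant}
In Theorem \ref{main} let $p\ge2$ and $M=\max_{S^{n-1}}h$. Then one can take $\e=\frac1{10}(m/M)^{1/p}$. Indeed, $h^{1/p}$ is the gauge of the convex set $\{h\le1\}$, so it is subadditive. For $a,v$ as in \eqref{half},
\[
h(v)^{1/p}\le\tfrac12h(a)^{1/p}+2\e M^{1/p}|a|\le\tfrac7{10}h(a)^{1/p},
\]
and $(7/10)^p<1/2$. In particular, for $h=|z|^p$, inequality \eqref{key} holds with $\e=1/10$ for all $n\ge1$ and $p\ge2$.

\subsection*{Other measures}
Lemma \ref{lem} concerns a single pair of points. So $dx$ in \eqref{key} may be replaced by any measure $\mu$ such that \eqref{mono} holds for $\mu$-a.e.\ $x$ and every ball of radius $r$ inside $B_d(y)$ has mass at least $Dr^n$. The factor $\omega_n$ is then replaced by $D$. The same applies to the two propositions below.

\subsection*{Costs that are not homogeneous}
Homogeneity and continuity were used only to obtain \eqref{half}. Convexity and two-sided growth suffice for this. The resulting class of costs contains those of \cite{GM,K,GK}.

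\begin{proposition}
Let $h$ be convex, with $m|z|^p\le h(z)\le M|z|^p$ for all $z$, where $p>1$ and $0<m\le M$. Then \eqref{half} holds with $\e=(6^{-p}m/M)^{1/(p-1)}$. Consequently \eqref{key} and the conclusion of Theorem \ref{main} hold for $h$.
\end{proposition}

\begin{proof}
Note that $\e<1/6$. For $a,v$ as in \eqref{half}, write $v=(\frac12-\e)a+\frac12\xi$, so that $|\xi|\le6\e|a|$. By convexity and $h(0)=0$,
\[
h(v)\le(\tfrac12-\e)h(a)+\tfrac12M(6\e|a|)^p=(\tfrac12-\e)h(a)+\tfrac\e2m|a|^p<\tfrac12h(a).\qedhere
\]
\end{proof}

\subsection*{Subtracting an affine map}
Lemma \ref{lem} also gives a short proof of the estimate of Goldman and Koch \cite[Theorem 2]{GK}; see also \cite[Theorem 1]{GM2}. Assume that $h\in C^1(\R^n)$ and that, for some $p>1$, $\Lambda\ge1$ and all $z\ne z'$,
\begin{equation}\label{strong}
\begin{aligned}
\langle\nabla h(z)-\nabla h(z'),z-z'\rangle&\ge\Lambda^{-1}(|z|+|z'|)^{p-2}|z-z'|^2,\\
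|\nabla h(z)-\nabla h(z')|&\le\Lambda\,(|z|+|z'|)^{p-2}|z-z'|.
\end{aligned}
\end{equation}

\begin{proposition}
Assume \eqref{strong}. Let $T$ be $h$-monotone, let $P$ be an affine map with linear part $A$, and put $g=u-P$. For every admissible $y$ and all $d,q>0$,
\[
|g(y)|^q\min\{|g(y)|,d\}^n\le C(n,p,q,\Lambda)\,(1+\|A\|)^n\int_{B_d(y)}|g|^q\,dx .
\]
\end{proposition}

\begin{proof}
For $c\in\R^n$ consider, as in \cite{GKT}, the shifted cost
\[
h_c(z)=h(c+z)-h(c)-\langle\nabla h(c),z\rangle .
\]
It is convex and nonnegative. We first show that it satisfies \eqref{half} with $\e=\e(p,\Lambda)$.

Fix $a\ne0$ and put $\rho=|c|+|a|$. Suppose that $|z|,|z'|\le|a|$ and $|z-z'|\ge|a|/4$, and let $S=|c+z|+|c+z'|$. Then $|a|\le4S$ and $|c|\le S+|a|$, so $\rho/9\le S\le2\rho$. Hence \eqref{strong} gives, with $C=C(p,\Lambda)$,
\[
h_c(a)-2h_c(\tfrac a2)=\int_0^{1/2}\big\langle\nabla h(c+\tau a+\tfrac a2)-\nabla h(c+\tau a),a\big\rangle\,d\tau\ge C^{-1}\rho^{p-2}|a|^2 .
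\]
Taking $z'=0$, it also gives $|\nabla h_c(z)|\le C\rho^{p-2}|a|$ for $|z-\frac a2|\le|a|/4$. So if $\e\le1/8$ and $|v-\frac a2|\le2\e|a|$, then
\[
h_c(v)\le\tfrac12h_c(a)-\big(\tfrac1{2C}-2C\e\big)\rho^{p-2}|a|^2 .
\]
This proves \eqref{half} once $\e<1/(4C^2)$.

Now assume $g(y)\ne0$ and take $c=-P(y)$. Adding an affine function to the cost does not change \eqref{mono}. Thus the map $T-P(y)$ satisfies \eqref{mono} for the cost $h_c$ at the same pairs at which $T$ satisfies it for $h$. Its displacement at $x$ is $g(x)+A(x-y)$. Choose $s\in(0,1]$ so that
\[
r:=s|g(y)|=\frac{\e}{2(1+\|A\|)}\min\{|g(y)|,d\}.
\]
By Lemma \ref{lem}, $|g(x)+A(x-y)|>\e|g(y)|$ a.e.\ on a ball of radius $\e r$ contained in $B_r(y)\subset B_d(y)$. On that ball $|A(x-y)|\le\frac\e2|g(y)|$, so $|g|>\frac\e2|g(y)|$ a.e.\ there. Integrating over the ball finishes the proof.
\end{proof}

\end{document}
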